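# Quantum resonance condition for breaking strings of any length in a lattice Schwinger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A confining string breaks when it becomes cheaper to screen its ends with a new particle-antiparticle pair. For the spin-1/2 lattice Schwinger model, an optical lattice experiment located this point at $h_c\mathcal L\approx2m$, where $h_c$ is the critical string tension, $\mathcal L$ the string length and $m$ the rest mass. This balance neglects the matter-gauge coupling $\tilde t$. Here we derive its quantum correction in closed form and prove that the remaining relative error is $O(\tilde t^4/m^4)$, uniformly in the length. The correction is governed by a Bessel zero and changes sign. Fluctuations stabilize short strings and destabilize long ones, with the reversal at $\mathcal L\approx55(m/\tilde t)^2$. For long strings we also obtain the threshold, the static potential and the gap of the unbroken string throughout the ordered phase, without a small parameter. These results provide benchmarks for simulators at sizes beyond exact diagonalization.

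***Introduction.—*** String breaking limits the growth of the potential between static charges and is a basic test for quantum simulators of gauge theories. It has been observed with trapped ions and Rydberg atoms [1]. Liu *et al.* [2] studied it in an optical lattice realization of the one-dimensional U(1) quantum link model (QLM). From strings with $\mathcal L=5,7,9$ and from exact diagonalization, they extracted the resonance condition $2m\approx h_c\mathcal L$.

This condition equates two classical energies, and recent work on QLMs in higher dimensions locates resonances in the same way [3]. For quantum Ising chains, the shift of the threshold has been studied numerically [4,5]. In particular, Pelissetto, Rossini and Vicari found a relative finite-size correction of order $\mathcal L^{-2/3}$ and traced it to confined kinks [5]. A controlled formula for all lengths is harder to obtain. Since $h_c\sim1/\mathcal L$, the levels of the broken string crowd together as the string grows, and ordinary perturbation theory fails however weak the coupling is.

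In this work, we prove such a formula for the QLM. We then treat long strings at arbitrary coupling in the ordered phase. All proofs are given in the supplementary material.

***Model.—*** We consider the Hamiltonian of Ref. [2] with $L$ dynamical matter sites and links $j=0,\dots,L$. The static charges freeze the outer links, leaving $\mathcal L=L-1$ dynamical ones. Gauss's law eliminates the fermions [6]. In terms of link occupations $n_j=\hat S^z_j+\frac12$, which obey $n_jn_{j+1}=0$ and $n_0=n_L=0$, the Hamiltonian is, up to a constant,

$$H=-\frac{\tilde t}{2}\sum_{j=1}^{L-1}X_j+mQ-hS. \tag{1}$$

Here $X_j=(1-n_{j-1})\sigma^x_j(1-n_{j+1})$ and $S=\sum_j(-1)^jn_j$. A charge sits between any two adjacent empty links, and $Q=L-2\sum_jn_j$ counts the charges. The electric field is $E_j=(-1)^j(n_j-\frac12)$.

The ground-state average $\bar E=\mathcal L^{-1}\sum_{j=1}^{\mathcal L}\langle E_j\rangle$ increases strictly with $h$. As in the numerical analysis of Ref. [2], we define $h_c$ as its zero. For odd $L$, reflection reverses $\bar E$, so string inversion occurs exactly at $h_c=0$. From now on $L$ is even.

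***Resonance condition at every length.—*** For $y>0$, let $\lambda(y)$ be the largest eigenvalue of

$$f_{k+1}+f_{k-1}-\frac{2k}{y}f_k=\lambda f_k,\qquad k\ge0,\quad f_{-1}=0. \tag{2}$$

The decaying solution is the Bessel function $f_k=J_{\nu+k}(y)$ with $\nu=y\lambda/2$. Thus $\lambda=2\nu/y$, where $\nu>0$ is such that $y$ is the first positive zero of $J_{\nu-1}$. The function $\lambda$ increases from $0$ to $2$.

**Theorem 1.** *Let $\epsilon=\tilde t/4m$ with $m,\tilde t>0$. There are absolute constants $\epsilon_0,C>0$ such that, for all $\epsilon\le\epsilon_0$ and all odd $\mathcal L\ge5$,*

$$\frac{h_c\mathcal L}{2m}=1+2\epsilon^2\left[\frac{\mathcal L^2}{\mathcal L^2-1}-\lambda(\epsilon^2\mathcal L)\right]+R,\qquad |R|\le C\epsilon^4. \tag{3}$$

Three effects enter Eq. (3). Virtual pairs reduce the tension. The two real charges suppress virtual pairs, which raises their cost. Both effects delay the breaking. In addition, each real charge can hop in the linear potential of its static partner, gaining an energy $2m\epsilon^2\lambda$. This potential is steep for a short string, and the charge stays pinned. For a long string it is shallow, and the kinetic gain dominates.

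The two limits therefore have opposite signs. To second order in $\tilde t$,

$$h_c\mathcal L\simeq2m+\frac{\tilde t^2}{4m}\frac{\mathcal L^2}{\mathcal L^2-1}\quad(\epsilon^2\mathcal L\ll1),\qquad h_c\mathcal L\simeq2m-\frac{\tilde t^2}{4m}\quad(\epsilon^2\mathcal L\gg1).$$

For small $\epsilon$ the sign changes at $\lambda=1$. Tabulated Bessel zeros place this at $\epsilon^2\mathcal L\approx3.47$. At large argument $\lambda\simeq2-3.71y^{-2/3}$, which has the exponent found in Ref. [5].

For $\mathcal L\le9$ and $m\ge2\tilde t$, the correction term in Eq. (3) is at most about 3%, consistent with the classical balance observed in Ref. [2]. Extrapolating this term from short strings would, however, give the wrong sign for long ones.

***Long strings beyond weak coupling.—*** Let $\mathcal E_l$ be the ground energy of a chain with $l$ matter sites at $h=0$, and let $e(h)$ be the bulk energy per site. The dressed mass and the jump of the vacuum electric field across $h=0$ are

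$$M=\lim_{l\to\infty,\ l\ \rm odd}\left[\mathcal E_l-\tfrac12(\mathcal E_{l-1}+\mathcal E_{l+1})\right],\qquad \sigma=-2e'(0^+).$$

The ordered phase is defined by $\sigma>0$. Removing the static charges reverses the boundary fields, which is equivalent to $h\to-h$. The static potential $V$ is therefore the ground energy at $h$ minus that at $-h$. We write $\Delta$ for the spectral gap.

**Theorem 2.** *For all real $m$ and all $\tilde t>0$, the limit $M$ exists and is nonnegative. Suppose $\sigma>0$, and let $\mathcal L\to\infty$ with $x=h\mathcal L\ge0$ fixed. Then*

$$h_c\mathcal L\to\frac{2M}{\sigma},\qquad V\to\min(\sigma x,2M). \tag{4}$$

*Moreover, $\bar E\to\frac\sigma2\,\mathrm{sgn}(\sigma x-2M)$ if $\sigma x\ne2M$, and $\Delta\to2M-\sigma x$ if $\sigma x\le2M$. Both $\sigma$ and $M$ are positive for $m\ge1.03\,\tilde t$.*

The gap at $h=0$ thus measures $2M$, and the field at $h=0$ measures $\sigma$. These two measurements predict the breaking point of a long string with no fitted parameter.

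***Conclusion and outlook.—*** We have reduced the relative error of the resonance condition from second to fourth order in $\tilde t/m$, for all lengths at once, and shown that the quantum shift changes sign. The results concern the QLM itself, so corrections specific to a Bose-Hubbard implementation must be added separately. We have not evaluated $\epsilon_0$ and $C$. It also remains to prove that $\sigma$ and $M$ stay positive down to the numerically known critical point $m\approx0.33\,\tilde t$ [7].

***Note on related work.—*** The Bessel solution for confined lattice kinks is well known; see, e.g., Ref. [8]. The first limit in Eq. (4) is a quantum counterpart of the Kelvin equation for capillary condensation [9], and Schonmann and Shlosman proved a related threshold for the classical Ising model in a square [10]. Our proofs use the local Schrieffer-Wolff method [11], the Fortuin-Kasteleyn-Ginibre (FKG) inequality [12], van den Berg's exchange of disagreement clusters [13], Dobrushin's shift version of the Peierls argument [14], and an argument of Lebowitz and Martin-Löf [15].

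**References**

[1] A. De *et al.*, arXiv:2410.13815; D. González-Cuadra *et al.*, Nature **642**, 321 (2025).
[2] Y. Liu, W.-Y. Zhang, Z.-H. Zhu, M.-G. He, Z.-S. Yuan, and J.-W. Pan, arXiv:2411.15443.
[3] J. Cao *et al.*, arXiv:2601.16166; H. Zwölfer *et al.*, arXiv:2609.04114.
[4] F. M. Surace *et al.*, arXiv:2411.10652.
[5] A. Pelissetto, D. Rossini, and E. Vicari, arXiv:1806.09398.
[6] F. M. Surace *et al.*, Phys. Rev. X **10**, 021041 (2020).
[7] S. Sachdev, K. Sengupta, and S. M. Girvin, Phys. Rev. B **66**, 075128 (2002).
[8] S. B. Rutkevich, J. Stat. Mech. (2010) P07015.
[9] E. Carlon, A. Drzewiński, and J. Rogiers, arXiv:cond-mat/9803193.
[10] R. H. Schonmann and S. B. Shlosman, J. Stat. Phys. **83**, 867 (1996).
[11] S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).
[12] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).
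[13] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
[14] R. L. Dobrushin, Funct. Anal. Appl. **2**, 302 (1968).
[15] J. L. Lebowitz and A. Martin-Löf, Commun. Math. Phys. **25**, 276 (1972).

---

# METHODS AND SUPPLEMENTARY MATERIALS

## A. Notation

For integers $a<b$, let $H_{ab}$ be the Hamiltonian (1) on links $a,\dots,b$, with $n_a=n_b=0$ and length $l=b-a$. Its ground energy is $\mathcal E_{ab}(h)$, so $\mathcal E_{ab}(0)=\mathcal E_l$. Translation gives $\mathcal E_{a+1,b+1}(h)=\mathcal E_{ab}(-h)$. Reflection gives $\mathcal E_{0,L-1}(h)=\mathcal E_{1,L}(h)$.

We put $\Gamma=\tilde t/2$ and $x=h\mathcal L$. Emptying link $j$ costs the energy $d_j=2m+(-1)^jh$.

The function $F(x)=\mathcal E_{0L}(h)-h/2$ satisfies $F'=-\bar E$. By the Perron-Frobenius theorem, the ground state is unique and has strictly positive components. It is therefore not an eigenvector of $S$, and second-order perturbation theory gives $F''<0$. Since $\bar E\to\pm\frac12$ as $h\to\pm\infty$, the point $x_c=h_c\mathcal L$ is the unique maximum of $F$.

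Section B proves Theorem 1 for $\mathcal L\le\epsilon^{-5}$, and Secs. C–E prove it for longer strings. Section F proves Theorem 2. In Secs. B and E we set $2m=1$, so that $\Gamma=\epsilon$. There $\epsilon$ is small and all implied constants are absolute.

## B. Short and intermediate strings

### 1. Effective Hamiltonian

Define $\tau=\epsilon^2/(1-h^2)$ and $g=(1-\tau)h$. Let $\mathcal T$ be the sum of all allowed moves of an occupation to a neighboring link, and let $z_j$ project on $n_{j-1}=n_j=n_{j+1}=0$.

**Lemma 1.** *For $|h|\le1/16$, $H_{ab}$ is unitarily equivalent to $K+(c-\tau/2)l+\mathcal R$. Here $c=O(\epsilon^4)$ depends only on $\epsilon$, and*

$$K=\frac{1+\tau}{2}Q-gS-\tau\mathcal T+\epsilon^2\sum_j\frac{z_j}{d_j},\qquad \pm\mathcal R\le C\epsilon^4(1+Q+|h|l)+C\epsilon^9l. \tag{S1}$$

*Proof.* Write $X_j=b_j+b_j^\dagger$, where $b_j$ empties link $j$, and put $H_0=Q/2-hS$. A nested commutator $B$ of $k\le8$ operators $b_j^{(\dagger)}$ vanishes unless its links lie in a window of bounded size. It obeys $[H_0,B]=(q-hs)B$, where the integers $q$ and $s$ are its changes of $Q/2$ and $S$. Since $|s|\le8$, we have $|q-hs|\ge\frac12$ whenever $q\ne0$.

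Construct the anti-Hermitian operator $A=\sum_{k=1}^8\epsilon^kA_k$ recursively. The order-$k$ coefficient of $e^AHe^{-A}$ is $[A_k,H_0]$ plus a linear combination of such commutators, determined by $A_1,\dots,A_{k-1}$. Cancel each term $B$ with $q\ne0$ by including $B/(q-hs)$ in $A_k$, and call the remaining sum $D_k$. Then $[D_k,Q]=0$. For odd $k$ we have $D_k=0$, because $q\equiv k \pmod 2$.

The Taylor remainder is at most $\|\mathrm{ad}_A^9H\|/9!$. By locality, this and all other discarded terms have norm $O(\epsilon^9l)$.

At second order,

$$D_2=\frac12\sum_{i,j}\left(\frac1{d_i}+\frac1{d_j}\right)[b_i,b_j^\dagger]=\sum_j\frac{z_j-n_j}{d_j}-\frac{\mathcal T}{1-h^2}.$$

Since $\sum_jn_j/d_j=[(l-Q)/2-hS]/(1-h^2)$, we obtain $H_0+\epsilon^2D_2=K-\tau l/2$.

For $k=4,6,8$, group the terms of $D_k$ by two-link unit cells. Each group acts in a bounded window, leaves the end links of that window unchanged, and conserves the number $Q_I$ of charges in it. It is therefore diagonal on the two alternating patterns with $Q_I=0$.

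At $h=0$, translation by one link shows that a bulk group has the same value $c_k$ on both patterns. The coefficients are smooth in $h$. Hence each bulk group differs from $c_k$ by at most $C(Q_I+|h|)$ as a quadratic form. The groups at the ends contribute $O(1)$. Summing gives Eq. (S1). ∎

We need two consequences at $h=0$. In each sector $\|\mathcal T\|\le2Q$, so the smallest allowed $Q$ gives the lowest energy. For even $l$ this is $Q=0$, where $K=0$. For odd $l$ it is $Q=1$, where $\mathcal T$ is the adjacency matrix of a path with $(l+1)/2$ vertices. Thus, for an odd integer $w\in[\epsilon^{-1},\epsilon^{-1}+2]$,

$$e(0)=-\tfrac12\epsilon^2+O(\epsilon^4),\qquad \mathcal E_w-\mathcal E_{w-1}=\tfrac12-2\epsilon^2+O(\epsilon^4). \tag{S2}$$

### 2. The one-charge problem

The top eigenvector $f$ of Eq. (2) is positive. For $k\ge y$ its second difference is positive, and it tends to zero, so it decreases there. Equation (2) then gives $f_k\le yf_{k-1}/k$ for $k\ge y$. We use three facts.

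(i) If $p+1\ge y$, truncating $f$ to $k\le p$ lowers its Rayleigh quotient by at most $f_{p+1}/f_p\le y/(p+1)$.

(ii) For $y\le1$, we have $\lambda=f_1/f_0\le y$. Also $y\lambda(y)$ is convex, being a supremum of affine functions, so $0\le y\lambda'(y)\le2\lambda(2y)$. Both $\lambda$ and $y\lambda'$ are therefore $O(\min(1,y))$.

(iii) A sine-wave trial vector on about $y^{1/3}$ sites gives $2-\lambda=O(y^{-2/3})$ for large $y$.

### 3. Proof of Theorem 1 for $\mathcal L\le\epsilon^{-5}$

First let $\mathcal L\ge25$ and $\frac12\le x\le\frac32$. Lemma 1 applies, with error $O(\epsilon^4(1+Q))$. We examine each sector.

For $Q=0$, we have $K=gL/2$.

For $Q=2$, put $n=L/2-1$. A configuration has $k$ occupied odd links to the left of the charges and $k'$ to their right, with $k+k'\le n$. Then $S=n-2(k+k')$, and $\mathcal T$ changes $k$ or $k'$ by one. The $z$ term is nonnegative and vanishes unless $k+k'=n$. Dropping it and enlarging the triangle to a quadrant gives the lower bound

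$$K\ge1+\tau-gn-2\tau\lambda(\tau/g).$$

For an upper bound, take the product of two copies of $f$ truncated at $p=\lfloor(n-1)/2\rfloor$. Since $\tau/g=O(\epsilon^2\mathcal L)$, fact (i) shows that this state attains the lower bound within $O(\epsilon^4)$.

For $Q\ge4$, we have $K\ge(\frac12-2\tau)Q-gL/2$ with $gL/2<0.8$. These sectors lie above the $Q=0$ level, even after the error term is subtracted.

Consequently,

$$F(x)=\left(c-\frac\tau2\right)L-\frac h2+\min\left\{\frac{gL}2,\ 1+\tau-gn-2\tau\lambda(\tau/g)\right\}+O(\epsilon^4). \tag{S3}$$

For the finitely many lengths $5\le\mathcal L\le23$, Eq. (S3) holds in a fixed neighborhood of $x=1$ by degenerate perturbation theory. Indeed, at $\epsilon=0$ and $x=1$, a configuration with $r$ reversed links lies $Q/2-r/\mathcal L$ above the string. The only ground states are the string and the fully reversed string. Their effective $2\times2$ Hamiltonian has off-diagonal entry $O(\epsilon^{\mathcal L})$. Its diagonal entries are even in $\epsilon$ and equal, up to $O(\epsilon^4)$,

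$$\frac{hL}2-\frac{L\epsilon^2}{2(1-h)}\qquad\text{and}\qquad1-hn-\frac{n\epsilon^2}{1+h}.$$

This agrees with Eq. (S3), since $cL$ and $\tau\lambda$ are now $O(\epsilon^4)$.

By (ii), the two branches in Eq. (S3) have slopes $\pm\frac12+O(\epsilon^2)$ in $x$. The maximum of the concave function $F$ is therefore within $O(\epsilon^4)$ of their crossing,

$$(1-\tau)x=1+\tau-2\tau\lambda(\tau/g).$$

There $x=1+O(\epsilon^2)$, so $\tau=\epsilon^2\mathcal L^2/(\mathcal L^2-1)+O(\epsilon^4)$. Using (ii) again,

$$\tau\lambda(\tau/g)-\epsilon^2\lambda(\epsilon^2\mathcal L)=O\!\left(\epsilon^2(\epsilon^2+\mathcal L^{-2})\min(1,\epsilon^2\mathcal L)\right)=O(\epsilon^4).$$

Equation (3) follows. ∎

For longer strings the extensive error $\epsilon^9l$ is too large, and we turn to a path integral.

## C. Inequalities valid at all couplings

### 1. Path representation

Expand the sum of all matrix elements of $e^{-2TH_{ab}}$ in powers of $\Gamma$. The result $Z_{ab}$ is an integral over histories $n_j(t)$, $|t|\le T$, with positive weight

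$$\Gamma^{\#\text{flips}}\exp\left[-\int(mQ-hS)\,dt\right].$$

This weight is a product of single-link weights times the indicator of the constraint. As $T\to\infty$, we have $Z_{ab}\sim\mathrm{const}\cdot e^{-2T\mathcal E_{ab}}$. The normalized measure converges in total variation, on bounded time windows, to the ground-state measure $\mu$. This measure is stationary and invariant under time reversal.

We call the time line of a link a column. A point $(j,t)$ is $+$ or $-$ according to the sign of $E_j(t)$. An empty odd link is $+$, and an empty even link is $-$.

**Positive correlations.—** Order histories pointwise by $E$. The constraint reads $E_{\rm even}\le E_{\rm odd}$ for neighbors, so it is preserved by pointwise maxima and minima. After discretizing time, each single-link transfer matrix has positive entries and positive determinant. The weights thus satisfy $W(\omega\vee\omega')W(\omega\wedge\omega')\ge W(\omega)W(\omega')$. By the FKG theorem [12], increasing functions are positively correlated. This passes to continuous time and to $\mu$.

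Given all other columns, column $j$ is a free two-level history conditioned to be empty on a certain set. By FKG for one column, it is stochastically emptier than a free history. Hence

$$\langle n_j\rangle\le\tfrac12\left[1+d_j\big/\sqrt{d_j^2+4\Gamma^2}\right]. \tag{S4}$$

Likewise, its conditional probability of being empty throughout a given interval of length $s$ is at least $p(s)=c_0e^{-C_0s}$. The positive constants are uniform in the chain length and in bounded $h$.

**Energy inequalities.—** In the chain $(a,d)$, column $b$ is always empty with probability $Z_{ab}Z_{bd}/Z_{ad}$. This gives

$$0\le\mathcal E_{ab}+\mathcal E_{bd}-\mathcal E_{ad}\le C_0.$$

It follows that $e(h)$ exists and is even and concave, and that $\mathcal E_l-le(0)$ is bounded.

Two such empty-column events are positively correlated for columns of equal parity and negatively correlated otherwise. For $a\le b<c\le d$, this yields

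$$(-1)^{c-b}\left[\mathcal E_{ac}+\mathcal E_{bd}-\mathcal E_{ad}-\mathcal E_{bc}\right]\ge0. \tag{S5}$$

Taking $b-a=d-c=2$ shows that $\mathcal E_l-le(0)$ is concave along even $l$ and convex along odd $l$. Both bounded subsequences converge, and $M$ is the odd limit minus the even one. Concavity and subadditivity also give

$$2e(0)\le\mathcal E_L-\mathcal E_{L-2}\le\mathcal E_2=m-\sqrt{m^2+\Gamma^2}. \tag{S6}$$

The central quantity is

$$\kappa(h)=2\mathcal E_{0,L-1}-\mathcal E_{0L}-\mathcal E_{1,L-1}. \tag{S7}$$

For the classical unbroken string it equals the detuning $2m-h\mathcal L$. Equation (S5) for $(0,1,L-1,L)$ gives $\kappa\ge0$. Since $\kappa(0)\to2M$, we get $M\ge0$. Combining $\kappa\ge0$ with Eq. (S5) for $(0,1,w,L-1)$ gives, for odd $w$ with $3\le w<L$,

$$\mathcal E_{0L}\le\mathcal E_{1,L-1}+2(\mathcal E_{0w}-\mathcal E_{1w}). \tag{S8}$$

### 2. Lifetime of a reversed region

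A $+$ path consists of vertical segments and horizontal steps between neighboring columns, passing only through $+$ points. We write $\leftrightarrow$ for connection by such a path.

**Lemma 2.** *In the chain $(0,L)$,*

$$\mu\big[(i,0)\leftrightarrow(j,t)\big]\le e^{-\kappa|t|},\qquad\Delta\ge\kappa. \tag{S9}$$

*Proof.* For two histories $\omega,\omega'$, consider the connected clusters of points where they differ. The constraint forces $E-E'$ to be constant on each cluster. Exchanging the two histories on a cluster preserves the constraint, the disagreement set and $n+n'$. It therefore preserves the product of their weights.

Work on the time interval $[0,t]$. Let $\omega$ contain a $+$ crossing from bottom to top, and let $\omega'$ have columns $1$ and $L-1$ empty. A disagreement cluster meeting column $1$ is $-$ in $\omega$. By planarity it cannot reach column $L-1$.

Exchange all such clusters. The first history now has column $1$ empty, and the second still has column $L-1$ empty. The map is injective, so

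$$Z_{0L}[\text{crossing}]\;Z_{1,L-1}\le Z_{1,L}\,Z_{0,L-1}.$$

On $[0,t]$, the density of $\mu$ relative to the path weight is at most $e^{t\mathcal E_{0L}}$. Thus $\mu[\text{crossing}]\le C_Le^{-\kappa t}$, with $C_L$ independent of $t$.

Let $P$ be the probability in Eq. (S9), with $t>0$. Concatenate $k$ connections $(i,0)\leftrightarrow(j,t)\leftrightarrow(i,2t)\leftrightarrow\cdots$. FKG and time reversal give $P^k\le C_Le^{-\kappa kt}$. Letting $k\to\infty$ proves the first claim.

For the gap, let $u=\psi_1/\psi_0$ be the ratio of the real normalized first excited and ground wave functions. For two independent histories, the mean of

$$[u(\omega_0)-u(\omega_0')]\,[u(\omega_t)-u(\omega_t')]$$

is $2e^{-\Delta t}$. If no disagreement cluster meets both times, exchanging the clusters that meet time $0$ reverses the sign of this product. Otherwise one of the histories has a $+$ crossing. Applying this at finite $T$ and letting $T\to\infty$ gives $e^{-\Delta t}\le C'_Le^{-\kappa t}$. Hence $\Delta\ge\kappa$. ∎

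## D. World lines of the charges

Assume $m>\tilde t$. Each flip creates or annihilates two adjacent charges. The charges therefore trace disjoint simple curves, in which upward and downward segments alternate and each flip is a unit horizontal step. These curves separate $+$ from $-$. At $h=0$, a curve $\gamma$ with $2k$ flips and total vertical length $|\gamma|$ has weight $W(\gamma)=\Gamma^{2k}e^{-m|\gamma|}$.

### 1. Closed loops

In the chain $(0,L)$, fix the string configuration at times $\pm T$. This leaves the limit $\mu$ unchanged and makes all curves closed. Every $+$ point lies inside an outermost loop.

**Erasing a loop.—** At each time, the interior of an outermost loop $\gamma$ is a union of runs of links $[i,i']$. Their end links are odd and empty, and their outer neighbors are empty. On each run, replace $n_j$ by $n_{j+1}$ for $i\le j<i'$, and set $n_{i'}=1$.

The new history obeys the constraint. The charges of $\gamma$ have disappeared, the curves inside have moved one step to the left, and those outside are unchanged. Charges determine the configuration, so no new flips arise. For given $\gamma$, the map is injective and changes $\int S\,dt$ by at most the enclosed area. The probability density for $\gamma$ to be an outermost loop is thus at most $W(\gamma)e^{|h|\,\mathrm{area}(\gamma)}$.

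**Counting loops.—** Root a loop around $(j,0)$ at its nearest crossing of time $0$ on the left, and follow it upward. It must reach the first possible right end of the run. This lies an odd distance $\rho$ to the right, and $\rho$ determines the root. For even $j$ we have $\rho\ge3$.

By the reflection principle, the number of choices of root and horizontal steps is at most

$$\sum_{\rho>0\text{ odd}}\binom{2k}{k+\rho}=4^{k-1}.$$

There are $k+1$ upward pieces and $k$ downward pieces, with the same total length $s$. Their integral is

$$\int_0^\infty\frac{s^k}{k!}\frac{s^{k-1}}{(k-1)!}e^{-2ms}\,ds=\frac12\binom{2k}{k}(2m)^{-2k}.$$

At $h=0$ we conclude that

$$\mu[E_j=+\tfrac12]\le\frac18\sum_{k\ge1}\binom{2k}{k}(4\epsilon^2)^k=\frac18\left[\left(1-\frac{\tilde t^2}{m^2}\right)^{-1/2}-1\right]. \tag{S10}$$

The term $k=1$ equals $\epsilon^2$ and is absent for even $j$.

### 2. An open line

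**Lemma 3.** *For odd $l$, $\ \mathcal E_l-\mathcal E_{l-1}\ge s_0:=\frac12\left(m+\sqrt{m^2-\tilde t^2}\right)$.*

*Proof.* In the chain $(0,l)$, fix a configuration with one charge at times $0$ and $T$. Exactly one open curve $\gamma$ joins the two times. Erase it as above, treating the region on its right as the interior. The last run ends at the boundary and is simply shifted, which shortens the chain by one link. The ratio of the return amplitudes of the two chains is therefore at most the integral $G(T)$ of $W(\gamma)$ over open curves with the given starting point. This ratio behaves as $\mathrm{const}\cdot e^{-T(\mathcal E_l-\mathcal E_{l-1})}$, so it suffices to show that $\int_0^\infty e^{s_0T}G(T)\,dT<\infty$.

After its first upward segment, $\gamma$ consists of blocks. Each block is a step, a descent $v$, a step and an ascent $u$. If the two steps are opposite, the curve returns to the position of its preceding ascent, and self-avoidance requires $v>u$. Discarding all other restrictions, each block contributes at most

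$$2\Gamma^2\iint_{u,v>0}(1+\mathbf 1_{v>u})\,e^{-(m-s_0)u-(m+s_0)v}\,du\,dv=\frac{2\Gamma^2}{m+s_0}\left(\frac1{m-s_0}+\frac1{2m}\right).$$

This is strictly less than $\Gamma^2/[s_0(m-s_0)]=1$. The first segment contributes $1/(m-s_0)$, and the sum over the number of blocks converges. ∎

## E. Proof of Theorem 1 for $\mathcal L>\epsilon^{-5}$

Here $\epsilon^2\mathcal L>\epsilon^{-3}$. By fact (iii), Eq. (3) reduces to $x_c=1-2\epsilon^2+O(\epsilon^4)$. Put $\sigma_0=1-\epsilon^2$ and take $0\le x\le1$, so that $h\le\epsilon^5$.

**Bound on $\kappa$.—** For each of the three chains in Eq. (S7), Eq. (S4) gives $|\langle S\rangle|\le\frac L2[\sigma_0+O(\epsilon^4)]$. Integrating in $h$,

$$|\mathcal E_{ab}(h)-\mathcal E_{ab}(0)|\le\tfrac12\sigma_0x+O(\epsilon^4).$$

Equation (S10), translated by one link, gives $\langle S\rangle\ge\frac L2[\sigma_0-O(\epsilon^4)]$ in the chain $(1,L-1)$ at $h=0$. By the variational principle,

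$$\mathcal E_{1,L-1}(h)\le\mathcal E_{L-2}-\tfrac12\sigma_0x+O(\epsilon^4). \tag{S11}$$

Lemma 3 and Eqs. (S2) and (S6) give

$$\mathcal E_{L-1}-\mathcal E_{L-2}\ge\tfrac12-2\epsilon^2-O(\epsilon^4),\qquad\mathcal E_L-\mathcal E_{L-2}=-\epsilon^2+O(\epsilon^4). \tag{S12}$$

Together these imply $\kappa\ge1-3\epsilon^2-\sigma_0x-O(\epsilon^4)$. For a suitable absolute constant $C_1$, we thus have $\kappa\ge\epsilon^4$ whenever

$$0\le x\le x_-:=1-2\epsilon^2-C_1\epsilon^4.$$

**The string survives up to $x_-$.—** For such $x$, divide the outermost loops around $(j,0)$ into three classes.

- Loops with two flips occur only for odd $j$. They contribute at most $\epsilon^2/(1-h)^2=\epsilon^2+O(\epsilon^4)$.
- A loop with $2k\ge4$ flips and height at most $\mathcal L$ has area at most $k\mathcal L$. Its field factor is at most $e^k$. By the count in Eq. (S10), these loops contribute $O(\epsilon^4)$.
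- If a loop is taller than $\mathcal L$, its inner rim contains a $+$ path from time $0$ to time $\pm\mathcal L/2$. By Lemma 2 this has probability at most $2L^2e^{-\kappa\mathcal L/2}$. Since $\kappa\mathcal L\ge\mathcal L^{1/5}$, this is $O(1/\mathcal L)=O(\epsilon^5)$.

Hence $\bar E\le-\frac12\sigma_0+O(\epsilon^4)$ on $[0,x_-]$. It follows that $x_c>x_-$ and

$$F(x_-)\ge\mathcal E_L+\tfrac12\sigma_0x_--O(\epsilon^4). \tag{S13}$$

**The string breaks just above $x_-$.—** Use Eq. (S8) with the $w$ of Eq. (S2). The field changes the two short-chain energies by $O(hw)=O(\epsilon^4)$. With Eqs. (S11) and (S12), we obtain

$$F(x)\le\mathcal E_L+1-3\epsilon^2-\tfrac12\sigma_0x+O(\epsilon^4).$$

At $x_+=1-2\epsilon^2+C_2\epsilon^4$, with $C_2$ a sufficiently large absolute constant, this lies below the bound (S13). Concavity then gives $x_-<x_c<x_+$. This completes the proof of Theorem 1. ∎

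## F. Proof of Theorem 2

Now $m$ and $\tilde t$ are arbitrary and fixed, and constants may depend on them.

### 1. Stability without a small parameter

**Lemma 4.** *Fix $\kappa_0>0$. As $h\downarrow0$, we have $\langle E_i\rangle_h-\langle E_i\rangle_0\to0$, uniformly in $i$ and in all even $L$ with $\kappa(h)\ge\kappa_0$.*

*Proof.* Let $\mathcal C$ be the $+$ cluster of $o=(i,0)$. By Lemma 2 it is almost surely bounded, and its mean length in any column is at most $2/\kappa_0$. We first control its width.

Let $A$ be the event that $\mathcal C$ reaches column $i+4r$. Let $A'$ be the same event for $o'=(i,s)$. FKG gives $\mu(A)^2\le\mu(A\cap A')$. Put $I=[-s,2s]$. Call an even column $j\in[i,i+4r)$ good if both $o$ and $o'$ are joined to $\{j\}\times I$ within the columns $\le j$.

On $A\cap A'$, an even column in this range that is not good contains a point joined to $o$ or $o'$ at time distance greater than $s$. Since an empty odd link is $+$, FKG gives

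$$p(1)\,\mu\big[o\leftrightarrow\{j\}\times[t,t+1]\big]\le\mu\big[o\leftrightarrow(j+1,t)\big].$$

By Lemma 2, such a point therefore exists with probability at most $Ce^{-\kappa_0s}$. By Markov's inequality, the probability that $A\cap A'$ occurs with fewer than $r$ of the $2r$ even columns good is at most $2Ce^{-\kappa_0s}$.

Reveal the columns from left to right. After each good column, the next one is empty throughout $I$ with conditional probability at least $p(3s)$. This joins $o$ to $o'$, an event of probability at most $e^{-\kappa_0s}$. Hence

$$\mu(A)^2\le(2C+1)e^{-\kappa_0s}+[1-p(3s)]^r.$$

Choosing $s$ large and then $r$ large shows that $\mu(A)\le\delta_r$, where $\delta_r\to0$ uniformly. By reflection, the same holds toward the left.

Now compare independent histories at fields $h$ and $0$. Suppose that $E-E'=1$ on the disagreement cluster $D$ of $o$. Then $D\subset\mathcal C$, and exchanging the histories on $D$ multiplies their weight by $e^{-h|D|}$, where $|D|$ is the total length of $D$. Pair the configurations in this way at finite $T$, and let $T\to\infty$. This gives

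$$0\le\langle E_i\rangle_h-\langle E_i\rangle_0\le\mu\big[1-e^{-h|\mathcal C|}\big]\le2\delta_r+16rh/\kappa_0.$$

Let $h\to0$ and then $r\to\infty$. ∎

### 2. The vacuum field

Use any state as a trial state for $H_{ab}(\pm\delta)$, and let $l\to\infty$ and then $\delta\downarrow0$. This shows that

$$\langle H_{ab}(0)\rangle=\mathcal E_l+o(l)\quad\Longrightarrow\quad|\langle S\rangle|\le l\,[\sigma/2+o(1)]. \tag{S14}$$

Next let $a$ and $b$ be odd. In the chain $(a,a+kl)$ at $h=0$, apply FKG to $e^{\delta\int S\,dt}$ and the increasing event that columns $a+l,a+2l,\dots$ are empty. Letting $T\to\infty$ and $k\to\infty$ gives

$$l\,[e(0)-e(\delta)]\le\mathcal E_{ab}(0)-\mathcal E_{ab}(\delta).$$

Thus $\langle S\rangle_0\ge\sigma l/2$. With Eq. (S14), we find $\langle S\rangle_0/l\to\sigma/2$ for odd ends. By translation, the limit is $-\sigma/2$ for even ends.

For $m\ge1.03\,\tilde t$, the bound (S10) is below $\frac12$, so $\sigma>0$. In the same range, Lemma 3 and Eq. (S6) give $M\ge s_0-e(0)>0$.

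### 3. Threshold, potential and gap

Fix $x\ge0$ and consider chains of length $L+O(1)$. The shift $\mathcal E_{ab}(h)-\mathcal E_{ab}(0)$ lies between $-h\langle S\rangle_h$ and $-h\langle S\rangle_0$. By Eq. (S14), its modulus is at most $\sigma x/2+o(1)$. For odd ends it tends to $-\sigma x/2$. Hence

$$\kappa\ge2M-\sigma x-o(1). \tag{S15}$$

**Threshold and potential.—** For $\sigma x<2M$, Lemma 4 now gives $\bar E\to-\sigma/2$. Integrating, $F(x)-F(0)\to\sigma x/2$ for $\sigma x\le2M$.

For larger $x$, the bound $\bar E\le\sigma/2+o(1)$ gives $\liminf[F(x)-F(0)]\ge2M-\sigma x/2$. Equation (S8), with $L\to\infty$ and then $w\to\infty$, gives the matching upper bound. Therefore

$$F(x)-F(0)\to\min\left(\tfrac12\sigma x,\ 2M-\tfrac12\sigma x\right).$$

Derivatives of concave functions converge wherever their limit is differentiable. This proves the statements on $\bar E$ and $h_c$. The statement on $V$ follows because $\mathcal E_{0L}(-h)-\mathcal E_L\to-\sigma x/2$.

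**Gap.—** Let $\sigma x\le2M$. Lemma 2 and Eq. (S15) give $\liminf\Delta\ge2M-\sigma x$.

For the converse, let $\phi$ be the ground state at $x=0$, and let $\chi$ be the ground state at some $x'>2M/\sigma$. Their values of $\langle S\rangle/L$ tend to $-\sigma/2$ and $\sigma/2$. Their values of $\langle H(0)\rangle-\mathcal E_L$ are $0$ and $2M+o(1)$.

Since $S/L$ is bounded and $\sigma>0$, the angle between the two states stays bounded away from zero. The nonnegative form $H(0)-\mathcal E_L$ is thus uniformly bounded on their span. By Eq. (S14), the compression of $S/L$ to this span has norm at most $\sigma/2+o(1)$. The states $\phi$ and $\chi$ asymptotically attain its two extremes, so they are asymptotically orthogonal eigenvectors of it.

The compression of $H(h)-\mathcal E_L$ therefore tends to $\mathrm{diag}(\sigma x/2,\ 2M-\sigma x/2)$. The min-max principle gives $\limsup\Delta\le2M-\sigma x$. This completes the proof of Theorem 2. ∎
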